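\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=1.4in,right=1.4in,top=1in,bottom=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{Train track maps on graphs of groups with virtually polycyclic edge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every irreducible homotopy equivalence of a finite graph of groups with virtually polycyclic edge groups is represented by a train track map. This covers all generalized Baumslag--Solitar groups and answers a question of Papin. In the reducible case we obtain relative train track maps with one axiom weakened. Examples show that the weakening is unavoidable, and that the theorem fails for abelian edge groups of infinite rank.
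\end{abstract}

Bestvina and Handel \cite{BestvinaHandel} represent each outer automorphism of a free group by a \emph{relative train track map,} a self-map of a filtered graph whose iterates create no cancellation within an exponentially growing stratum. Their proof improves a representative until its Perron--Frobenius eigenvalues are minimal. A minimum exists because the graphs involved have boundedly many edges.

For a graph of groups there may be no such bound, since an arc can carry an arbitrarily long increasing chain of edge groups. Lyman \cite{Lyman} constructs relative train track maps under either of two hypotheses that restore it. The first forbids iterates of the automorphism to map a generalized edge group properly into a conjugate of itself. (A \emph{generalized edge group} is a subgroup lying between two edge stabilizers.) The second requires a locally finite tree and a cocompactness property of its deformation space. Both can fail when all vertex and edge groups are infinite cyclic. We do without them when the edge groups are virtually polycyclic.

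\begin{THM}\label{main}
Let a group $F$ act cocompactly on a simplicial tree $T$ with virtually polycyclic edge stabilizers. Let $\Phi$ be an automorphism of $F$ preserving the deformation space of $T$, with outer class $\varphi$.
\begin{enumerate}
\item There is a $\Phi$-twisted equivariant weak relative train track map $f'\colon T'\to T'$, where $T'$ belongs to the deformation space of $T$.
\item If $\varphi$ is irreducible, $f'$ may be chosen to be a train track map.
\item The map $f'$ may be chosen to be a relative train track map under the following condition.
\begin{itemize}
\item[$(*)$] If $\Psi$ represents a positive power of $\varphi$ and maps a generalized edge group $E$ of $T$ into itself, then $\bigcup_{k\ge0}\Psi^{-k}(E)$ is elliptic.
\end{itemize}
\end{enumerate}
\end{THM}

By \cite[Propositions on lifting and projecting maps]{Lyman}, this is equally a statement about homotopy equivalences of finite graphs of groups. The vertex groups are arbitrary. Lyman's first hypothesis asks that the union in $(*)$ be $E$ itself.

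\emph{Weak} relative train track maps are defined in Section~\ref{relative}. They retain the key property that no edge of an exponentially growing stratum cancels in the iterated image of an edge of that stratum. The difference is that some closed connecting paths may collapse.

Every automorphism of a non-solvable generalized Baumslag--Solitar (GBS) group preserves its deformation space of trees with infinite cyclic stabilizers \cite{Forester}. Item 2 therefore answers a question of Papin, whose results in \cite{PapinDetection,PapinAxes} assume that train track representatives exist.

\begin{COR}
Every irreducible outer automorphism of a non-solvable GBS group, and in particular every fully irreducible one, has a train track representative.
\end{COR}

Neither the word ``weak'' nor the hypothesis on edge groups can simply be deleted from Theorem~\ref{main}.

\begin{THM}\label{sharp}
\begin{enumerate}
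\item Some finitely generated group acts cocompactly on a tree with free abelian edge stabilizers and has an automorphism that preserves the deformation space but has no weak relative train track representative in it.
\item Some automorphism of a GBS group has no relative train track representative in its deformation space.
\end{enumerate}
\end{THM}

Lyman asks whether valence-two vertices can really proliferate so as to obstruct the Bestvina--Handel algorithm. For these automorphisms no procedure can terminate in a relative train track map.

Earlier constructions for free products are due to Collins--Turner \cite{CollinsTurner} and Francaviglia--Martino \cite{FM}; see also Sykiotis \cite{Sykiotis}. Meinert \cite{Meinert} treats irreducible automorphisms of deformation spaces with finitely many orbits of simplices, which includes GBS groups without nontrivial integer moduli. The results of Lyman and Meinert also apply to some edge groups that are not virtually polycyclic, and Theorem~\ref{main} does not contain those cases. Unlike Lyman's proof, ours is not given as an algorithm.

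The elementary moves we use are those of \cite{BestvinaHandel} and \cite{Lyman}. The new step is to weight the transition matrix by indices of edge groups, and to show that the weighted eigenvalue attains its infimum even though the number of edges is unbounded.

Section~\ref{trees} collects facts about trees. Section~\ref{tt} produces a train track map on a collapse of a tree in the deformation space, and Section~\ref{relative} deduces Theorem~\ref{main} by induction. Theorem~\ref{sharp} is proved in Section~\ref{examples}.

\section{Trees and Graphs of Groups}\label{trees}

This section introduces a complexity on which to induct and a class of trees over which to minimize.

\paragraph{Conventions.}
An \emph{$F$-tree} is a simplicial tree on which $F$ acts without inversions and with finitely many orbits of edges. We write $F_x$ for the stabilizer of $x$. The tree is \emph{nontrivial} if $F$ is not elliptic. In that case $F$ has a hyperbolic element, since otherwise it would preserve the horospheres about an end. Hence there is a unique minimal invariant subtree.

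A \emph{$\Phi$-map} $f$ satisfies $f(ax)=\Phi(a)f(x)$ and sends vertices to vertices and edges to possibly trivial edge paths. Compositions are not tightened unless we say so. A tree \emph{dominates} another if it maps to it equivariantly. Two trees lie in the same \emph{deformation space} if they have the same elliptic subgroups, that is, if each dominates the other \cite{Forester,GL}. Equivariant maps between them are then quasi-isometries.

\paragraph{Complexity.}
Given an $F$-tree, let $\beta$ be the first Betti number of the quotient graph. It is the rank of the quotient of $F$ by its elliptic elements. Let $\eta<\infty$ be the number of conjugacy classes of maximal elliptic subgroups.

For such a subgroup $V$, put $m(V)=1$ if $V$ is not its own normalizer. Otherwise let $m(V)\le\infty$ be the infimum of $[V:V\cap V']$ over elliptic subgroups $V'\not\le V$. With $V$ running over the $\eta$ classes, define
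\[ \xi(F)=\Big(\beta,\ \eta,\ \#\{V:m(V)=\infty\},\ \sum_{m(V)<\infty}m(V)\Big), \]
ordered lexicographically. This depends only on $F$ and its family of elliptic subgroups.

\begin{lem}\label{complexity}
Let $\mathcal G$ be a finite connected graph of groups with virtually polycyclic edge groups, and let $\mathcal X$ be a connected subgraph. Suppose the edge groups of $\mathcal X$ have Hirsch length at least $j$, while those of the other edges meeting $\mathcal X$ have Hirsch length at most $j$. If $\pi_1\mathcal X$ is a proper non-elliptic subgroup of $\pi_1\mathcal G$, then $\xi(\pi_1\mathcal X)<\xi(\pi_1\mathcal G)$.
\end{lem}

\begin{proof}
We may assume the Betti numbers agree, so that $\mathcal G$ is built from $\mathcal X$ by attaching one leaf at a time. Each step either changes neither the group nor its elliptic subgroups, or replaces a group $X$ by $Y=X*_EU$ with $U\ne E$ the new vertex group. We show $\xi(X)\le\xi(Y)$, with strict inequality at the first step of the second kind.

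Let $\tilde X$ be the subtree belonging to $X$ in the Bass--Serre tree of $Y$. The stabilizers of edges leaving $\tilde X$ are the $X$-conjugates of $E$. The group $U$ fixes a single vertex, so it is maximal elliptic and self-normalizing. A maximal elliptic subgroup $V$ of $X$ not conjugate to $E$ fixes no point outside $\tilde X$. So it remains maximal in $Y$, and any element conjugating it to another such subgroup lies in $X$. Thus $\eta$ increases, unless $E$ is maximal elliptic in $X$ and the classes correspond by $V\mapsto V$, $E\mapsto U$. Assume the latter.

We claim that $m_Y(V)\ge m_X(V)$. The normalizer of $V$ lies in $X$. An elliptic $V'\le Y$ either lies in $X$ or fixes no point of $\tilde X$. In the second case $V\cap V'$ lies in an $X$-conjugate $E'$ of $E$, and $E'\not\le V$ by maximality. The claim follows.

Next, $m_Y(U)\ge[U:E]\,m_X(E)$. Indeed, an elliptic $V'\not\le U$ may be conjugated by $U$ so that the path from the vertex of $U$ to its fixed set begins with the edge into $\tilde X$. Then $U\cap V'=E\cap V'$, which settles the case $m_X(E)=1$. Otherwise $E$ is self-normalizing in $X$. Either $V'\le X$, or the path leaves $\tilde X$ by another edge, whose stabilizer contains $E\cap V'$ and is not contained in $E$. In both cases $[E:E\cap V']\ge m_X(E)$.

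It remains to see that $m_X(E)<\infty$ at the first step. There $E$ embeds in the group of an edge adjacent to $\mathcal X$, so has Hirsch length at most $j$. Assume $E$ is self-normalizing. In the tree of $\mathcal X$, start at a vertex with stabilizer $E$ and go to a nearest vertex whose stabilizer $V'$ is not contained in $E$. The last edge traversed has stabilizer in $E\cap V'$, so this subgroup has finite index in $E$.
\end{proof}

\begin{lem}\label{cohopf}
Consider an $F$-tree with virtually polycyclic edge stabilizers. Let $\tilde X$ be a component of an invariant subforest, with non-elliptic stabilizer $X$. Suppose its edges have stabilizers of Hirsch length at least $j$, and the other edges meeting it have stabilizers of Hirsch length at most $j$. If an automorphism $\Psi$ preserves the deformation space and $\Psi(X)\le X$, then $\Psi(X)=X$.
\end{lem}

\begin{proof}
Let $Y=\Psi^{-1}(X)\ge X$, and let $\tilde Y$ be the image of $\tilde X$ under a $\Psi^{-1}$-map of the tree to itself. Then $\tilde Y$ is a $Y$-tree containing the minimal subtree of $X$. The quotient $X\backslash(\tilde X\cap\tilde Y)$ is a subgraph of groups of $Y\backslash\tilde Y$ with fundamental group $X$. Since $\Psi$ matches elliptic subgroups, $\xi(X)=\xi(Y)$. Lemma~\ref{complexity} gives $X=Y$.
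\end{proof}

\paragraph{Admissible trees.}
Until the end of Section~\ref{tt}, fix $F$, $T$ and $\Phi$ as in Theorem~\ref{main}, with $T$ nontrivial and minimal. Let $j$ be the least Hirsch length of an edge stabilizer of $T$. Let $\mathcal A$ be the set of subgroups $E$ of Hirsch length $j$ such that $\Phi^k(E)$ fixes an edge of $T$ for some $k\ge0$.

Members of $\mathcal A$ are elliptic in $T$, and inclusions between them have finite index. They all embed in one virtually polycyclic group $P$, the product of the edge groups of $F\backslash T$. An $F$-tree is \emph{admissible} if it is nontrivial, is dominated by $T$, and has edge stabilizers in $\mathcal A$.

The next lemma is a version of the standard refinement of \cite[Section 2]{JSJ}.

\begin{lem}\label{blowup}
Let $v$ be a vertex of a minimal admissible tree $S$. Some subtree $T_v\subset T$ is an $F_v$-tree in which every edge stabilizer contains an edge stabilizer of $T$.
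\end{lem}

\begin{proof}
Choose an equivariant map $q\colon T\to S$. The edges $e$ with $v\in q(e)$ fall into finitely many $F_v$-orbits and satisfy $F_e\le F_v$. For each edge $d$ at $v$, choose $F_v$-equivariantly a vertex $w_d\in T$ fixed by $F_d$. Whenever $q(e)$ crosses $d$, join $e$ to $w_d$ by a geodesic; this geodesic is fixed by $F_e$. Let $T_v$ be the union of these edges and geodesics. It is connected, because a path that leaves $v$ along $d$ can return only along $d$.
\end{proof}

Replace each $v$ by $T_v$ and attach each $d$ at $w_d$. The resulting tree $\hat S$ lies in the deformation space of $T$ and collapses to $S$. Call $v$ \emph{big} if $F_v$ is not elliptic in $T$. Lemmas~\ref{complexity} and~\ref{cohopf} apply to $T_v\subset\hat S$ for big $v$. In particular $\xi(F_v)<\xi(F)$.

\begin{cor}\label{permute}
Let $g\colon S\to S$ be a $\Phi$-map of a minimal admissible tree. Then $g$ permutes the orbits of big vertices, and $\Phi(F_v)=F_{g(v)}$ for big $v$. Consequently $\Phi$ preserves the deformation space of $S$.
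\end{cor}

\begin{proof}
Big vertices map to big vertices, and a big vertex $v$ is the only point fixed by $F_v$. If the orbit of $v$ is periodic, Lemma~\ref{cohopf} gives $\Phi(F_v)=F_{g(v)}$. In general $g^k(v)=g^k(v')$ for some $k$ and some big $v'$ with periodic orbit. Then $F_v\le F_{v'}$, so $v=v'$.
\end{proof}

\paragraph{Chains.}
A \emph{chain} in a graph of groups is a path $e_1\cdots e_n$ of distinct edges such that each interior vertex has valence two and has the same group as the edge following it. We think of the path as going \emph{up.} It is \emph{strict} if the edge groups strictly increase.

In the tree, a lift of an interior vertex has one edge above it, and its stabilizer is transitive on descending paths of a given length in the chain. Hence the stabilizer of an edge fixes everything above it in the chain, and \emph{a geodesic descending a chain cannot turn around inside it.}

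Given a subchain $[b,b']$, the \emph{slide} along it is the equivariant self-map of the tree that moves the interior vertices of its lifts to the top and fixes all other vertices. It stretches $b$ over $[b,b']$ and collapses the other edges of the subchain.

The following count adapts Lyman's bound on the number of edges.

\begin{lem}\label{chains}
There is $c$ such that for every minimal admissible $S$, the edges of $F\backslash S$ can be partitioned into at most $c$ chains.
\end{lem}

\begin{proof}
Collapse maps send chains to chains or points, so it suffices to treat minimal trees in the deformation space of $T$. Undo any subdivision of edges. Call a vertex \emph{essential} if no incident edge group surjects onto its group. There are at most $\eta$ of these, and they include the vertices of valence one. So cutting at the essential vertices and those of valence at least three (or at one vertex, if there are none) leaves a number of arcs bounded in terms of $\beta$ and $\eta$.

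Each interior vertex of an arc points along the unique incident edge with the same group. If both ends of an edge point along it, then its stabilizer is maximal elliptic and fixes no other edge. There are at most $\eta$ such edges. After they are removed, each remaining arc is a union of at most two chains.
\end{proof}

We fix such a partition for each $S$.

\section{Train Track Maps}\label{tt}

In this section we find a train track map for what will become the top stratum.

\paragraph{Weighted transition matrices.}
Let $g$ be a $\Phi$-map between admissible trees. If $g(\tilde e)$ crosses $\tilde e'$, the \emph{index} of the crossing is $[F_{\tilde e'}:\Phi(F_{\tilde e})]<\infty$. For edges $e,e'$ of the quotient graphs, let $M_g(e',e)$ be the number of crossings of $e'$ by $g(e)$. Let $W_g(e',e)$ be the sum of their indices. Equivalently, $W_g(e',e)$ counts the crossings of one lift of $e'$ by the images of all lifts of $e$. The same definitions apply to equivariant maps, and both matrices are multiplicative under composition.

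A \emph{pair} $(S,g)$ consists of a minimal admissible tree and a $\Phi$-map $g\colon S\to S$ which sends edges to nontrivial geodesics and has $M_g$ irreducible. Let $\lambda$ and $\mu$ be the Perron--Frobenius eigenvalues of $M_g$ and $W_g$. The map $g$ is a \emph{train track map} if all its iterates send edges to geodesics. This is automatic if $\lambda=1$.

\begin{thm}\label{top}
There is a pair $(S,g)$ in which $g$ is a train track map.
\end{thm}

We will minimize $\mu$. Along a minimizing sequence, either some edge has a single preimage under a high iterate, or preimages multiply uniformly. Propositions~\ref{thin} and~\ref{branching} treat the two cases.

\paragraph{Elementary moves.}
A set $B$ of edges of the quotient graph is \emph{closed} for $g$ if it contains every edge whose image crosses an edge of $B$.

\begin{lem}\label{reduce}
Let $g$ be a $\Phi$-map from an admissible tree $S$ to itself. Let $B$ be the set of edge orbits of the minimal subtree or, if $S$ is minimal, any nonempty closed set. Then there is a pair whose edges form a subset of $B$ and whose matrices $M$ and $W$ are entrywise at most the corresponding submatrices of $M_g$ and $W_g$.
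\end{lem}

\begin{proof}
Restrict to the minimal subtree, retract onto it and tighten. The resulting map is onto, so a minimal nonempty closed subset of $B$ has irreducible matrix. Collapse its complement.
\end{proof}

In particular pairs exist. Indeed, a $\Phi$-map $T\to T$ descends to the admissible tree obtained by collapsing the edges of Hirsch length greater than $j$.

The next lemma is the folding step of \cite[Theorem 1.7]{BestvinaHandel}, with weights.

\begin{lem}\label{fold}
If $(S,g)$ is a pair and $g$ is not a train track map, there is a pair with smaller $\mu$.
\end{lem}

\begin{proof}
Metrize $S$ so that $g$ stretches edges linearly by $\lambda>1$. Every nondegenerate segment then has a subsegment which some iterate maps onto an edge.

There is a point $p$ interior to an edge such that $g(p)$ is a vertex and some $g^k$ identifies the two directions at $p$. Let $\sigma,\sigma'$ be the two segments of length $\epsilon$ issuing from $p$. Take $\epsilon$ so small that for $1\le i\le k$ the segments $g^i\sigma$ and $g^i\sigma'$ are shorter than half of any edge and miss the orbit of $\sigma\cup\sigma'$. Choose $\epsilon$ also so that their endpoints are eventually mapped to vertices.

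Let $q\colon S\to S'$ equivariantly fold $g^i\sigma$ with $g^i\sigma'$ for $0\le i<k$. Then $g$ descends to $g'\colon S'\to S'$, and $g^k$ factors through $q$. As vertices of $S'$ take the images of the old vertices and of the forward orbits of the endpoints of $\sigma$ and $\sigma'$, with their translates. Subdivide $S$ at all their preimages.

The folds preserve distance to the union of the old vertices and the orbit of $p$. Hence this subdivision is finite on each edge, $q$ is simplicial, and there are no inversions. Each edge stabilizer of $S'$ contains one of $S$ and is mapped into one by $\Phi^k$. So $S'$ is admissible.

Let $\rho>0$ satisfy $W_g\rho=\mu\rho$. Giving each piece of a subdivided edge the value of that edge preserves this equation. Since $g'q=qg$, the vector $W_q\rho$ is a positive $\mu$-eigenvector of $W_{g'}$. This matrix is irreducible by the first paragraph. Finally, $q(p)$ has valence one, so the minimal subtree of $S'$ omits an edge. Lemma~\ref{reduce} therefore strictly decreases the eigenvalue.
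\end{proof}

Call a pair \emph{clean} if its chains are strict and $g$ is injective on each lift of a chain.

\begin{lem}\label{clean}
Given a pair with weighted eigenvalue $\mu_0$, there is a clean pair with $\mu\le\mu_0$.
\end{lem}

\begin{proof}
Among pairs with $\mu\le\mu_0$, minimize first the number of edges and then the sum of the entries of $M_g$. Let $W_g\rho=\mu\rho$ with $\rho>0$.

Suppose adjacent edges $b,b'$ of a chain have the same group, with $\rho(b)\le\rho(b')$. They form a chain in either order, so there is a slide $r$ stretching $b$ over both. Then $W_r\rho\le\rho$, so $W_{gr}\rho\le\mu\rho$. The complement of $b'$ is closed for $gr$, and Lemma~\ref{reduce} contradicts minimality.

Suppose $g$ folds a lift of a chain at an interior vertex $x$. Since $F_x$ fixes the upper direction and is transitive on the lower ones, all directions at $x$ map to a single direction fixed by $\Phi(F_x)$. Move $g(x)$ one edge in that direction, equivariantly. This shortens the images of the edges at $x$, and Lemma~\ref{reduce} again contradicts minimality.
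\end{proof}

\paragraph{Edges with few preimages.}
The following algebraic lemma is our main use of polycyclicity.

\begin{lem}\label{algebra}
There is $N$, depending only on $P$, with the following property. Let $C_0\le\dots\le C_N$ be members of $\mathcal A$, and let $\Psi$ be an automorphism of $F$ with $\Psi(C_k)\le C_{k+1}$ for $k<N$. Let $\mathcal E$ be a family of subgroups of $C_0$, one of which has finite index. Suppose $\Psi$ maps each member of $\mathcal E$ into a $C_1$-conjugate of a member. Then $\Psi(J)\le J$ for some $J$ with $C_1\le J\le C_N$.
\end{lem}

\begin{proof}
Let $d$ be the Hirsch length of $P$. ``Bounded'' will mean bounded in terms of $P$.

For a group $Z$ that embeds in $P$, choose a normal subgroup $Q$ of finite index minimizing the Hirsch length of $Q'=[Q,Q]$. Let $Z^+$ consist of the elements with finite conjugacy class in $Z/Q'$, and let $Z^-\subset Z^+$ consist of those that also have finite order there. Shrinking $Q$ changes $Q'$ only by finite index. Hence $Z^\pm$ do not depend on $Q$, and $C^\pm=C\cap Z^\pm$ for $C\le Z$ of finite index.

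In a finitely generated group with finite conjugacy classes, the torsion elements form a finite subgroup with free abelian quotient \cite[Section 14.5]{Robinson}. So $Z^-$ is a subgroup and $Z^+/Z^-$ is free abelian. If $Z$ is infinite, $Z^-$ has smaller Hirsch length. The kernel of the action of $Z$ on $(Q/Q')\otimes\mathbb Q$ lies in $Z^+$, so $[Z:Z^+]$ is bounded, by Minkowski's bound on finite subgroups of $\GL_d(\mathbb Q)$. Finite subgroups of $P$ have bounded order as well.

Iterating gives a characteristic series $C_N=Z_0\ge Z_1\ge\dots\ge Z_l=1$ of bounded length. Each factor has bounded order or is free abelian of rank at most $d$, and $\Psi(C_{N-1}\cap Z_i)\le Z_i$.

Put $J_t=\langle C_1,\Psi C_1,\dots,\Psi^tC_1\rangle\le C_{t+1}$. We show that if $J_{t+1}\le J_tZ_i$, then $J_{s+1}\le J_sZ_{i+1}$ for some $s$ with $s-t$ bounded. Induction on $i$ then gives $J_{t+1}=J_t$ for some bounded $t$. Taking $N$ larger than all the indices used, we may set $J=J_t$.

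By induction on $s\ge t$ we have
\[ J_s=J_t\,(J_s\cap Z_i)\qquad\text{and}\qquad J_{s+1}=\langle J_{t+1},\Psi(J_s\cap Z_i)\rangle. \]
Let $A_s$ be the image of $J_s\cap Z_i$ in $A=Z_i/Z_{i+1}$. It suffices to find $s$ with $A_s=A_{s+1}$, which is immediate when $A$ has bounded order.

Suppose $A$ is free abelian. All the $J_s$ with $s\ge t$ have the same image $\Gamma$ in $\GL(A)$. The map $\Psi$ induces a linear map $\psi$ of $A\otimes\mathbb Q$ with $\psi\Gamma\subset\Gamma\psi$. The group $A_{s+1}$ is generated by $A_{t+1}$ and $\Gamma\psi A_s$. Thus $A_{t+1+k}=\mathcal R_kA_{t+1}$, where $\mathcal R_k$ is the additive span of $\Gamma\cup\Gamma\psi\cup\dots\cup\Gamma\psi^k$.

The $\Gamma$-translates of the images of the groups $E\cap Z_i$, for $E\in\mathcal E$, generate a finite-index subgroup of $A$ that is invariant under $\Gamma$ and $\psi$. So $\mathcal R=\bigcup\mathcal R_k$ is free abelian of rank at most $d^2$. For each prime $q$, the images of the $\mathcal R_k$ in $\mathcal R/q\mathcal R$ increase strictly until they fill it. Therefore $\mathcal R_{d^2}+q\mathcal R=\mathcal R$ for all $q$. Hence $\mathcal R_{d^2}=\mathcal R$, and $s=t+1+d^2$ works.
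\end{proof}

\begin{prop}\label{thin}
There is $K$ such that if some clean pair $(S,g)$ has a row of $M_g^K$ with sum one, then there is a pair with $\lambda=1$.
\end{prop}

\begin{proof}
We take $K$ large in terms of $c$ and $N$. By hypothesis there are edges $z_0,\dots,z_K$ such that each $z_i$ with $i<K$ is crossed once by $g(z_{i+1})$ and by the image of no other edge. Call $z_0,\dots,z_{K-1}$ \emph{marked.}

Suppose that for some $i<l$ the edge $z_l$ is equal to $z_i$ or above it in the same chain. Let $r$ be the slide along $[z_i,z_l]$. Then $\{z_i,\dots,z_{l-1}\}$ is closed for $gr$, and each of its edges is crossed exactly once. Lemma~\ref{reduce} gives $\lambda=1$. So assume that the $z_i$ are distinct and that in each chain smaller indices lie higher.

\emph{Step 1: a periodic pattern.}
At most $2c$ marked edges are highest or lowest among the marked edges of their chain. So there is a long run $y_t=z_{l-t}$, $t=0,1,\dots$, containing none of these. All indices below stay within this run. After discarding at most $c$ terms, we may assume that $y_p$ is the next marked edge above $y_0$ for some $p\le c$.

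Suppose $y_{t+p}$ is the next marked edge above $y_t$. The image of a lift of $[y_t,y_{t+p}]$ is a geodesic crossing exactly two marked edges, first $y_{t+1}$ and then $y_{t+p+1}$. If it crossed $y_{t+1}$ downward, it would next meet a marked edge lower in that chain, which $y_{t+p+1}$ is not. So it goes up. It cannot turn around without crossing $y_{t+1}$ again. Hence $y_{t+p+1}$ is the next marked edge above $y_{t+1}$.

The pattern therefore persists along the run, and $y_0,\dots,y_{p-1}$ lie in distinct chains. For a lift $\tilde y$ of $y_t$, let $u\tilde y$ be the lift of $y_{t+p}$ above it, and let $\nu\tilde y$ be the lift of $y_{t+1}$ in $g(\tilde y)$. We have shown that $u\nu=\nu u$.

Let $S_t$ be obtained from $S$ by collapsing all edges except the lifts of $y_t,\dots,y_{t+p-1}$. Then $g$ induces a simplicial $\Phi$-map $\nu\colon S_t\to S_{t+1}$. The slide along $[y_t,y_{t+p}]$ induces an equivariant simplicial map $\pi\colon S_t\to S_{t+1}$. It is the fold identifying those lifts of $y_t$ that have the same image under $u$.

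\emph{Step 2: a degenerate case.}
Let $x\in S$ be the lower endpoint of a lift of $y_i$, $0\le i<p$, and let $X\ni x$ be the subtree collapsed to a vertex of $S_0$. By strictness,
\begin{equation}\label{tip}
x\text{ is the only point of $X$ fixed by }F_x.
\end{equation}

Suppose every edge of $S_0$ has the same stabilizer as its lower endpoint. By \eqref{tip}, each vertex of $S_0$ has at most one edge going up from it. A vertex with none would be unique, hence fixed by $F$, so each has exactly one. By minimality the quotient is a coherently oriented circle. Collapsing all but one of its edges gives the tree of an ascending HNN extension $F=\langle F_v,t\rangle$, in the deformation space of $S$.

By Corollary~\ref{permute}, $\Phi$ preserves the kernel of the signed translation length $F\to\mathbb Z$. So $\Phi(t)$ has translation length one. Its axis shares a vertex $w$ with a ray to the fixed end that is fixed by $\Phi(F_v)$. Then $v\mapsto w$ defines a simplicial $\Phi$-map, and $\lambda=1$.

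In the remaining case, after applying a power of $\pi$ and renumbering, some lift $\tilde y_0$ has smaller stabilizer than its lower endpoint in $S_0$.

\emph{Step 3: an invariant subgroup.}
Let $C_k$ be the stabilizer of $u^k\tilde y_0$. Choose $a\in F$ with $a\nu^p\tilde y_0=u\tilde y_0$, and put $\Psi=\ad(a)\Phi^p$. Then $\Psi(C_k)\le C_{k+1}$. For $k=0,1$, let $x_k\in S$ be the lower endpoint of $u^k\tilde y_0$, and let $X_k\ni x_k$ be the subtree collapsed to a vertex of $S_{kp}$. Then $ag^p(X_0)\subset X_1$. We check the hypotheses of Lemma~\ref{algebra} for
\[ \mathcal E=\{C_0\cap F_w : w\text{ a vertex of }X_0,\ F_w\not\le C_0\}. \]

By Step 2, $X_0$ contains a translate of $x_0$ other than $x_0$, so such vertices $w$ exist by \eqref{tip}. For one nearest to $x_0$, the group $C_0\cap F_w$ contains an edge stabilizer, so it has finite index in $C_0$.

Now let $w$ be any such vertex and put $w'=ag^p(w)$. Then $\Psi(C_0\cap F_w)\le C_1\cap F_{w'}$. By \eqref{tip}, $\langle C_0,F_w\rangle$ is not elliptic in $S$. By Corollary~\ref{permute} neither is its image under $\Psi$, so $F_{w'}\not\le C_1$. After translating $w'$ by an element of $C_1$, the geodesic $[x_1,w']\subset X_1$ therefore descends through $\tilde y_0$ and enters $X_0$ at $x_0$.

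Let $w''$ be the last point of this geodesic in $X_0$. If $w''\ne w'$, the geodesic leaves $X_0$ along a lift of some $y_i$ with $i<p$. It does so going up, because it crosses no lift of $y_{i+p}$. Then $F_{w''}\not\le C_0$ by \eqref{tip}, and this holds also if $w''=w'$. Thus $C_1\cap F_{w'}\le C_0\cap F_{w''}\in\mathcal E$.

Lemma~\ref{algebra} now gives $J$ with $C_1\le J\le C_N$ and $\Psi(J)\le J$.

\emph{Step 4: folding.}
For $0\le i<p$ put $\tilde y_i=\nu^i\tilde y_0$ and $E_i=\langle F_{\tilde y_i},\Phi^i(J)\rangle$. This group fixes $u^N\tilde y_i$ in $S$. So it lies in $\mathcal A$ and fixes the upper endpoint of $\tilde y_i$ in $S_0$. Form $S'$ from $S_0$ by equivariantly folding each $\tilde y_i$ with its $E_i$-translates. The map $\pi^{Np}\colon S_0\to S_{Np}$ factors through $S'$, so $S'$ is nontrivial, hence admissible.

Since $C_1\le E_0=J$, the map $S_0\to S'$ factors through $\pi\colon S_0\to S_1$. The composition $S_0\xrightarrow{\nu}S_1\to S'$ sends $\tilde y_i$ to $\tilde y_{i+1}$ for $i<p-1$, and sends $\tilde y_{p-1}$ to $a^{-1}\tilde y_0$. We have $\Phi(E_i)\le E_{i+1}$ for $i<p-1$, and
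\[ a\Phi(E_{p-1})a^{-1}\le\langle C_1,\Psi(J)\rangle\le E_0. \]
So this composition descends to a simplicial $\Phi$-map of $S'$. Lemma~\ref{reduce} gives a pair with $\lambda=1$.
\end{proof}

\paragraph{Edges with many preimages.}

\begin{prop}\label{branching}
Let $(S_n,g_n)$ be clean pairs with $\mu_n\to\mu_\infty<\infty$. Suppose that for some $K$, every row of every $M_{g_n}^K$ has sum at least two. Then there is a pair with $\lambda=1$ or with $\mu\le\mu_\infty$.
\end{prop}

\begin{proof}
Fix a nonprincipal ultrafilter and suppress $n$. An \emph{edge} now means a sequence of edges of the graphs $F\backslash S_n$, up to equality for almost all $n$, and likewise for other objects. A sequence of numbers is \emph{bounded} if its ultralimit is finite, and is then identified with this limit. There are at most $c$ chains.

Normalize the eigenvector $\rho$ of $W_g$ to have minimum one, attained at an edge $z$. Let $R$ be the set of edges $e$ such that $g^k(e)$ crosses $z$ for some fixed $k\ge0$. Consider the equation
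\begin{equation}\label{eigen}
\sum_e W_g(e',e)\rho(e)=\mu\,\rho(e').
\end{equation}
By induction on $k$, it shows that for each $e'\in R$ the number $\rho(e')$ is bounded, and that $e'$ is crossed boundedly many times, with bounded indices, by images of edges of $R$. Thus \eqref{eigen} holds on $R$ in the limit, with $\mu=\mu_\infty$.

\emph{Step 1: laps.}
For a chain $C$, divide the tight path $g(C)$ into maximal subpaths running monotonically along one chain, called \emph{laps.} If a lap $\ell$ contains $e'$, let $\ell^*e'$ be the edge of $C$ whose image makes this crossing. The map $\ell^*$ is weakly monotone.

Let $h(e)$ be the logarithm of the index, in the group of $e$, of the group of the bottom edge of its chain. Along a chain, $h$ increases by at least $\log2$ at each edge. By multiplicativity of indices, the crossing of $e'$ in $\ell$ has index $\iota$ with
\begin{equation}\label{height}
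h(\ell^*e')=h(e')+\tau_\ell-\log\iota,
\end{equation}
where $\tau_\ell$ is independent of $e'$, though possibly unbounded.

We claim that only finitely many laps meet $R$. Ignore the first lap and the last two laps of each $g(C)$. Each remaining lap contains the bottom edge of its chain $C'$. If $R\cap C'$ has a lowest edge, then all remaining laps meeting $R\cap C'$ cross that edge, so they are finite in number.

Suppose $R\cap C'$ is nonempty and has no lowest edge. Then $h$ is unbounded at each of its edges. A remaining lap $\ell$ that does not cover $C'$ begins or ends at a point where the path turns around in $C'$ and descends to the bottom. For $e'$ in $\ell$, the $\Phi$-image of the group of $\ell^*e'$ fixes the rest of the lifted path, including that bottom edge. Hence $\log\iota\ge h(e')$, and so $e'\notin R$. Thus all remaining laps meeting $R\cap C'$ cover $C'$, and again they are finite in number.

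Let $D$ be the number of laps meeting $R$.

\emph{Step 2: clusters.}
Two edges of $R$ lie in the same \emph{cluster} if they lie in the same chain and the difference of their heights $h$ is bounded. A cluster in $C$ is an interval of $R\cap C$, ordered like a subset of $\mathbb Z$.

The crossings of $e'\in R$ by $g^k$ correspond to the words $w=\ell_1\cdots\ell_k$ for which $w^*e'=\ell_1^*\cdots\ell_k^*e'$ is defined. There are at least $2^{\lfloor k/K\rfloor}$ such words. By \eqref{height}, the cluster of $w^*e'$ is determined by its chain and the number of times each lap occurs in $w$. So these edges lie in at most $c(k+1)^D$ clusters. Fix $k$ with $2^{\lfloor k/K\rfloor}>c(k+1)^D$.

We claim that there are finitely many clusters and that each has a lowest edge. If not, there is a sequence $x_1,x_2,\dots$ in $R$, within one chain, such that either
\begin{itemize}
\item[(a)] the $x_i$ lie in distinct clusters, or
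\item[(b)] they lie in one cluster and $h(x_i)-h(x_1)\to-\infty$.
\end{itemize}
Pass to a subsequence on which the same words $w$ of length $k$ are defined. By \eqref{height} and $\log\iota\ge0$, each sequence $(w^*x_i)$ has the same type as $(x_i)$.

The points of a chain with itinerary $w$ form an interval, and distinct words give intervals with disjoint interiors. So if $w\ne w'$ lead to the same chain, then after possibly exchanging them, $w^*x_i\le w'^*x_l$ for all $i$ and $l$. In case (a), at most one cluster contains terms of both sequences. In case (b) none does, as $(w'^*x_l)$ is unbounded below in its cluster. Hence for large $i$ the edges $w^*x_i$ lie in distinct clusters. This contradicts the choice of $k$.

\emph{Step 3: tails.}
Each infinite cluster $Y$ is thus ordered like $\mathbb N$. We will choose $b_Y\in Y$, and call the set of edges of $Y$ from $b_Y$ upward a \emph{tail,} so that the following hold.
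\begin{itemize}
\item[(i)] Each lap contains all of a tail or none of it.
\item[(ii)] If $\ell$ contains a tail, then $\ell^*$ maps it either to a single edge lying in no tail, or to an infinite subset of one tail.
\end{itemize}

Condition (i) holds for all high enough choices. If $\ell$ contains all high edges of $Y'$, then $\ell^*$ is either eventually constant on $Y'$ or increases to infinity in a cluster $Y$. In the second case draw an arrow $Y\to Y'$ labeled $\ell$. All high edges of $Y$ then map entirely into $\ell$, so at most one arrow leaves each $Y$.

For (ii) it suffices to choose the $b_Y$ arbitrarily high with $\ell^*b_{Y'}\ge b_Y$ for every arrow. Away from cycles of arrows, choose them in order along the arrows. For a cycle with word $w$, it suffices to find arbitrarily high $b$ with $w^*b\ge b$, and to pull $b$ back around the cycle.

Suppose instead that $w^*b<b$ for all high $b$. Fix a high $b$. Let $U$ consist of the edges of the clusters of the cycle that lie strictly above $b$ or, in the other clusters, strictly above its pullbacks. If $e\in U$ and $g(e)$ crosses $e'\in R$, then $e=\ell^*e'$ for the label $\ell$ of the outgoing arrow. By \eqref{height} and monotonicity, $e'\in U$. For high $b$ we have $z\notin U$, so no edge of $U$ ever maps over $z$. This contradicts $U\subset R$.

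\emph{Step 4: truncation.}
Define $\pi\colon R\to R$ by sending each tail to its first edge and fixing all other edges. Then $B=\pi(R)$ is finite. In each tail choose $b'_Y$ above all edges of the tail whose images cross $B$. Let $r$ be the simultaneous slide along the disjoint subchains $[b_Y,b'_Y]$. For almost all $n$, the set $B$ is closed for $gr$. The restriction $W_B$ of $W_{gr}$ to $B$ is bounded, so it is one fixed integer matrix for almost all $n$.

Write $[e:\pi e]$ for the index of the group of $\pi e$ in that of $e$, and put
\[ \rho_B(b)=\inf_{\pi e=b}\frac{\rho(e)}{[e:\pi e]}. \]
Let $b'\in B$ and $\pi e'=b'$. By (i), the same laps contain $b'$ and $e'$. For such a lap $\ell$, put $e=\ell^*e'$ and $b=\pi e$. By (ii), it is $gr(b)$ that crosses $b'$ in $\ell$. Let $\iota_B$ be the index of this crossing, and $\iota$ that of the crossing of $e'$ by $g(e)$. Then $\iota_B\,[e':b']=\iota\,[e:b]$, and so
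\[ \iota_B\,\rho_B(b)\le\frac{\iota\,\rho(e)}{[e':b']}. \]
Sum over $\ell$, use \eqref{eigen}, and take the infimum over $e'$. This gives $W_B\rho_B\le\mu_\infty\rho_B$.

If $\rho_B$ is positive, Lemma~\ref{reduce} yields a pair with $\mu\le\mu_\infty$. Otherwise its zero set $B_0$ is nonempty and closed, and consists of first edges of tails. By (ii), crossings among these correspond to arrows. So the image of each edge of $B_0$ crosses $B_0$ at most once, and Lemma~\ref{reduce} yields a pair with $\lambda=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{top}]
We may assume that no pair has $\lambda=1$. By Lemma~\ref{clean}, there are clean pairs whose weighted eigenvalues tend to the infimum over all pairs. By Proposition~\ref{thin} they satisfy the hypothesis of Proposition~\ref{branching}, so the infimum is attained. By Lemma~\ref{fold}, a pair attaining it is a train track map.
\end{proof}

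\section{Relative Train Track Maps}\label{relative}

We now deduce Theorem~\ref{main}. Apart from the word ``weak,'' the definitions are those of \cite{BestvinaHandel,Lyman}.

\paragraph{Strata.}
A \emph{topological representative} is a $\Phi$-map $f$ from a tree in the deformation space to itself that sends edges to nontrivial geodesics. The quotient graph $G$ has a filtration by invariant subgraphs $G_r$ such that each \emph{stratum} $H_r=\overline{G_r\setminus G_{r-1}}$ has zero or irreducible transition matrix. A stratum is \emph{exponentially growing} if its eigenvalue exceeds one.

A turn is \emph{illegal} if some iterate of the map $Df$ on directions makes it degenerate. A path in $G_r$ is \emph{$r$-legal} if it takes no illegal turn in $H_r$. A \emph{connecting path} is a nontrivial tight path in $G_{r-1}$ with endpoints in $H_r$. We write $f_\sharp(\sigma)$ for the tightening of $f(\sigma)$.

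\paragraph{Relative train track maps.}
A topological representative is a \emph{relative train track map} if each exponentially growing stratum $H_r$ satisfies the following.
\begin{itemize}
\item[(EG-i)] $Df$ preserves the set of directions in $H_r$.
\item[(EG-ii)] $f_\sharp(\sigma)$ is nontrivial for every connecting path $\sigma$.
\item[(EG-iii)] $f$ sends tight $r$-legal paths to $r$-legal paths.
\end{itemize}
It is a \emph{weak relative train track map} if this holds with (EG-ii) replaced by:
\begin{itemize}
\item[(EG-ii$'$)] $f_\sharp(\sigma)$ is nontrivial for every connecting path $\sigma$ with distinct endpoints in $G$. Moreover, for each edge $e$ of the tree lying over $H_r$ and each $k\ge1$, the path $f^k(e)$ crosses no edge of the tree lying over $H_r$ twice.
\end{itemize}
Relative train track maps satisfy (EG-ii$'$), as in \cite[Lemma 5.8]{BestvinaHandel}: consecutive $H_r$-edges of $f^k(e)$ either form a legal turn or are separated by a path that tightens to a connecting path.

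The class $\varphi$ is \emph{irreducible} if every topological representative on a minimal tree with no nontrivial invariant forest has irreducible transition matrix. Here a \emph{forest} is a subgraph of $G$ whose components have elliptic fundamental groups.

\begin{proof}[Proof of Theorem~\ref{main}]
We prove items 1 and 3 by induction on $\xi(F)$. If $F$ is elliptic, take a point. Otherwise replace $T$ by its minimal subtree, and let $(S,g)$ be given by Theorem~\ref{top}.

\emph{Vertex trees.}
By Corollary~\ref{permute}, the orbits of big vertices fall into cycles. For a cycle of length $p$, choose $v$ in it and $a\in F$ with $ag^p(v)=v$. Then $\ad(a)\Phi^p$ restricts to an automorphism of $F_v$ that preserves the deformation space of $T_v$. Generalized edge groups of $T_v$ are generalized edge groups of $T$ by Lemma~\ref{blowup}, so $(*)$ is inherited if it holds.

Since $\xi(F_v)<\xi(F)$, induction gives a map $f_v\colon T'_v\to T'_v$ of the required kind. Place a copy of $T'_v$ at $g^i(v)$ for $0\le i<p$, with action transported by $\Phi^i$. Map each copy identically to the next, and map the last by $a^{-1}f_v$. For a vertex $v$ that is not big, let $T'_v$ be a point, mapped to a vertex of $T'_{g(v)}$ fixed by $\Phi(F_v)$. Extend all choices equivariantly.

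\emph{Attaching the edges of $S$.}
For each pair of orbits of directions of $S$ that contains an illegal turn, pick one such turn. Choose $k$ so that $Dg^k$ makes all of these degenerate. Call two directions at a vertex \emph{equivalent} if $Dg^k$ identifies them. Then $Dg$ acts on equivalence classes, and the two directions of any illegal turn have classes in the same $F$-orbit.

Let $\delta$ be a class at $v$. The group $\Phi^k(F_\delta)$ fixes an edge of $S$, so $F_\delta$ is elliptic in $T$ and fixes a vertex of $T'_v$. Join this vertex by a new edge, a \emph{stem,} to a new vertex $x_\delta$, and attach the directions in $\delta$ at $x_\delta$. (This plays the role of invariant core subdivision in \cite{BestvinaHandel}.) Done equivariantly, this produces a tree $T'$ with the same elliptic subgroups as $T$. Define $f'$ as above on the $T'_v$, put $f'(x_\delta)=x_{Dg(\delta)}$, and send the remaining edges to geodesics.

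\emph{The axioms.}
Filter $T'$ with the vertex trees first, then the stems, then the edges of $S$. The $p$ copies of an irreducible stratum of $f_v$ form one irreducible stratum, which inherits the axioms. The copies of a zero stratum give $p$ zero strata. The image of a stem crosses exactly one stem, so $f'$ collapses no edge and no stratum of stems grows exponentially.

The edges of $S$ form the top stratum $H_r$. For such an edge $e$, the path $f'(e)$ begins and ends in $H_r$, which gives (EG-i). Every turn in $H_r$ is illegal, and $f'(e)$ takes none because $g(e)$ is legal. So the image of an $r$-legal path takes no turn in $H_r$, which gives (EG-iii).

The $H_r$-edges of $f'^i(e)$ are those of the geodesic $g^i(e)$, so they are distinct. A connecting path has the form $[x_\delta,x_{\delta'}]$. If its image is trivial, then directions in $\delta$ and $\delta'$ form illegal turns, so $x_\delta$ and $x_{\delta'}$ lie in one orbit. This proves (EG-ii$'$) and item 1.

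\emph{Item 3.}
Under $(*)$, call two directions at a vertex equivalent if \emph{some} iterate of $Dg$ identifies them. Then $Dg$ is injective on the classes at each vertex, so the same construction satisfies (EG-ii). We need only check that each $F_\delta$ is elliptic in $T$.

After applying an iterate, we may assume $\delta$ contains a direction $d$ with $a\,Dg^p(d)=d$ for some $a$ and $p$. With $\Psi=\ad(a)\Phi^p$, we have $\Psi(F_d)\le F_d$ and $F_\delta\le\bigcup_i\Psi^{-i}(F_d)$. Some $E=\Phi^l(F_d)$ fixes an edge of $T$. It also contains an edge stabilizer of $T$, because there is a surjective $\Phi^{-l}$-map $T\to S$. Applying $(*)$ to $E$ and $\Phi^l\Psi\Phi^{-l}$ shows that $F_\delta$ is elliptic.

\emph{Item 2.}
Start with $f'$ from item 1. Restrict it to the minimal subtree and retract. Edges with trivial image form an invariant forest, since $\Phi^{-1}$ preserves ellipticity. Collapse invariant forests until none remain. The result is a topological representative $f''$, whose matrix is irreducible because $\varphi$ is.

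Each path $f''^i(e)$ is obtained from $f'^i(e)$ by deleting edges. So the surviving edges lie in one irreducible stratum of $f'$. If that stratum grows exponentially, (EG-ii$'$) shows that $f''^i(e)$ crosses no edge of the tree twice. If it does not, $f''^i(e)$ is a single edge. In both cases $f''$ is a train track map.
\end{proof}

\section{Two Counterexamples}\label{examples}

Here we prove Theorem~\ref{sharp}. Let $f\colon T\to T$ and $f'\colon T'\to T'$ be topological representatives of $\Phi$, and let $q\colon T'\to T$ be equivariant. The maps $qf'$ and $fq$ are at bounded distance. By telescoping, for an edge $[x,y]$ of $T'$,
\begin{equation}\label{telescope}
[qf'^kx,\,qf'^ky]\text{ is covered by $O(k)$ geodesics $f^i_\sharp(e)$, with $e$ an edge and $i\le k$.}
\end{equation}
As $q$ is a quasi-isometry, the \emph{growth rate} $\limsup_k\max_e|f^k_\sharp(e)|^{1/k}$ does not depend on the representative. For a weak relative train track map it is the largest eigenvalue of a stratum, hence an algebraic number.

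\paragraph{Transcendental growth.}
Fix a sequence $\epsilon\in\{0,1\}^{\mathbb N}$, and let $E$ be free abelian of countably infinite rank. Start with the product of $E$ and the free abelian group on $b_0,b_1,\dots$. Adjoin two stable letters $\alpha$ and $\beta$ such that $\beta$ centralizes $E$ and
\[ \alpha E\alpha^{-1}\le E,\qquad \beta b_n\beta^{-1}=b_{n+1},\qquad
\alpha b_n\alpha^{-1}\begin{cases}=b_{n+1}&\text{if }\epsilon_n=0,\\ \in E&\text{if }\epsilon_n=1.\end{cases} \]
Embed this countable group in a finitely generated group $A$. Let
\[ F=\langle A,s,t\mid [s,E]=[t,E]=1\rangle, \]
acting on the Bass--Serre tree of this two-petal rose. Define $\Phi$ to be the identity on $A$, with
\[ \Phi(s)=t,\qquad \Phi(t)=s\cdot tb_0t^{-1}\cdot\beta^{-1}t\beta\cdot\alpha^{-1}t\alpha. \]
The factors after $s$ centralize $E$ and do not involve $s$. So $\Phi$ is an automorphism, and it preserves the deformation space.

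We claim that in the reduced word for $\Phi^k(t)$, two consecutive stable letters have the same sign, or occur as $x^{-1}\beta^{\pm1}x$ with $x\in\{s,t\}$, or occur as $tb_n^{\pm1}t^{-1}$. This holds within $\Phi(t)$. Junctions of the first two kinds map to junctions of the same kind, without cancellation. A junction of the third kind maps to a word with center
\[ t\beta\alpha^{-1}t\,(\alpha b_n^{\pm1}\alpha^{-1})\,t^{-1}\alpha\beta^{-1}t^{-1}. \]
This produces the junction $tb_{n+1}^{\pm1}t^{-1}$ after cancelling exactly $2\epsilon_n$ letters $t^{\pm1}$. The claim follows.

Let $t_k$ count the letters $t^{\pm1}$ in $\Phi^k(t)$, with $t_k=0$ for $k<0$. This word has $t_{k-1}$ letters $s^{\pm1}$, and $t_{k-1-n}$ junctions $tb_n^{\pm1}t^{-1}$. So
\[ t_{k+1}=4t_k+t_{k-1}-2\sum_n\epsilon_nt_{k-1-n}, \]
and therefore
\[ \sum_kt_kz^k=\frac1{D(z)},\qquad D(z)=1-4z-z^2+2\sum_n\epsilon_nz^{n+2}. \]

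We have $D(0)=1$ and $D(1/3)<0$. By Pringsheim's theorem, the radius of convergence is a zero $z_\epsilon\in(0,1/3)$ of $D$, and the growth rate is $1/z_\epsilon$. For $0<z<1/2$, the number $\sum\epsilon_nz^n$ determines $\epsilon$. So $\epsilon\mapsto z_\epsilon$ is injective. For all but countably many $\epsilon$ the growth rate is therefore transcendental. This proves item 1 of Theorem~\ref{sharp}.\hfill\qedsymbol

\paragraph{Failure of (EG-ii).}
Let $T$ be the Bass--Serre tree of the GBS group
\[ F=\langle a,t,s_1,s_2\mid tat^{-1}=a^2,\ [s_1,a]=[s_2,a]=1\rangle. \]
Let $\Phi$ fix $a$ and $t$, with $\Phi(s_1)=s_2$ and $\Phi(s_2)=t^{-1}s_2t\,s_1$. This is an automorphism; let $f$ be the corresponding map of $T$. We have $\Phi^m(s_2)=t^{-m}w_m$, where $w_0=s_2$, $w_1=s_2ts_1$ and
\[ w_{m+1}=w_m\,t^{2-m}\,w_{m-1}. \]
Suppose $f'\colon T'\to T'$ is a relative train track map for $\Phi$. For a geodesic $\sigma\subset T'$, write $q_\sharp\sigma$ for its tightened image in $T$.

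On words in $t^{\pm1},s_1,s_2$, the map $\Phi^2$ at least doubles the number of letters $s_i$. Quasi-isometries of trees have bounded cancellation. Hence there is $m_0$ such that $\sigma$ grows exponentially under $f'_\sharp$ whenever $q_\sharp\sigma$ contains $w_{m_0}$. In particular there is a lowest exponentially growing stratum $H_r$, and no path $\sigma$ over $G_{r-1}$ has $q_\sharp\sigma$ containing $w_{m_0}$.

For an edge $e$ over $H_r$, the geodesics $\sigma_k=f'^k_\sharp(e)$ are $r$-legal and grow exponentially. By \eqref{telescope}, $q_\sharp\sigma_k$ contains an exponentially long subword of some $w_i$ with $i\le k$. For fixed $m<i$, the word $w_i$ is a concatenation of copies of $w_{m+1}$ and $w_{m+2}$, separated by powers of $t$ of length at most $i$. So for large $k$, the path $q_\sharp\sigma_k$ contains $w_{m+1}=w_mt^{2-m}w_{m-1}$.

Up to bounded error, the part of $\sigma_k$ corresponding to $t^{2-m}$ lies on the axis of a conjugate of $t$. For large $m$ this axis is therefore an $r$-legal line over $G_r$. It cannot cross $H_r$, since $\Phi$ fixes $t$. So this part lies in a maximal connecting subpath $[x,y]$ of $\sigma_k$, within a component over $G_{r-1}$ whose stabilizer $X$ is not elliptic.

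There are copies of $w_{m_0}$ at bounded distance on both sides of $t^{2-m}$. So $qx$ and $qy$ are at bounded distance from its ends. For large $m$, the path $[x,y]$ is far from the ends of $\sigma_k$. It then lies in the minimal subtree of $T'$, where all stabilizers are infinite cyclic. For a point $v$ with infinite stabilizer, put
\[ h(v)=\log\frac{[F_v:F_v\cap\langle a\rangle]}{[\langle a\rangle:F_v\cap\langle a\rangle]}. \]
This changes by a bounded amount under $q$ and across edges of $T$, and by $(m-2)\log2$ along $t^{2-m}$. Thus $|h(x)-h(y)|\to\infty$ as $m\to\infty$.

On the other hand, $[x,y]=[f'^ix_0,f'^iy_0]$ for some $i$, where $[x_0,y_0]$ is a connecting path in the image of an edge over $H_r$. There are finitely many of these up to translation. Their endpoints have infinite stabilizers, because the edge groups of $H_r$ embed in one another. Since $\Phi(a)=a$,
\[ h(x)-h(x_0)=\log[F_x:\Phi^i(F_{x_0})]. \]
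We show that this is bounded. The same then holds for $y$, which is a contradiction.

We may assume $i$ exceeds the number of vertex orbits. Then $bf'^p(x)=x$ for some $b\in F$ and $p\ge1$. The automorphism $\Psi=\ad(b)\Phi^p$ maps $X$ into itself, so $\Psi(X)=X$ by Lemma~\ref{cohopf} applied to the minimal subtree.

If $u\in\Psi^{-1}(F_x)$, then $u\in X$. So $[x,ux]$ lies over $G_{r-1}$ and has trivial $f'^p_\sharp$-image. By (EG-i) and (EG-ii), $ux=x$. Hence $\Psi(F_x)=F_x$, and the index does not grow once the orbit of $x_0$ has become periodic. This proves item 2 of Theorem~\ref{sharp}.\hfill\qedsymbol

\end{document}
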